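# Moment-angle manifolds are not cohomologically rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the cohomological rigidity problem for moment-angle manifolds in the negative, in both its graded and bigraded forms. To every simplicial complex $K$ we attach an explicit simple polytope. Its moment-angle manifold is the boundary of a regular neighbourhood of the moment-angle complex $\mathcal Z_K$, up to a connected sum with sphere products that depends only on the $f$-vector of $K$. It follows that the diffeomorphism classification of moment-angle manifolds contains the stable homotopy classification of all finite complexes. We also prove the converse of the decomposition theorem of Iriye and Kishimoto.

## 1. Introduction

The cohomology of the moment-angle complex $\mathcal Z_K=(D^2,S^1)^K$ is the bigraded Tor-algebra of the Stanley–Reisner ring of $K$. A basic question of toric topology is how much of the space this algebra determines. It motivates the work of Iriye and Kishimoto [IK] on fat wedge filtrations and Golod complexes. For the smooth closed manifold $\mathcal Z_P$ of a simple polytope $P$, it takes the following form [BEMPP, Problem 3.3], [FMW2, Problem 2].

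> **Cohomological rigidity problem.** Suppose that $H^*(\mathcal Z_P;\mathbb Z)\cong H^*(\mathcal Z_{P'};\mathbb Z)$ as graded, or as bigraded, rings. Are $\mathcal Z_P$ and $\mathcal Z_{P'}$ diffeomorphic?

**Previous results.**

- The answer is yes for flag 3-polytopes without 4-belts [FMW1], and for 3-polytopes whose ring is that of a connected sum of sphere products [BM, Proposition 11.6]. Further positive cases appear in [FMW2] and [AB]. The latter paper regards a positive general answer as plausible.
- Bigraded Betti numbers do not determine the manifold. Choi's examples [C] are distinguished by their rings.
- Even-dimensional dual neighbourly polytopes give connected sums of sphere products [GL]; see [MT] for non-polytopal spheres. In general $H^*(\mathcal Z_P)$ can have arbitrary torsion [BM] and nontrivial Massey products [Ba].
- Fu, Gong, Ivanov and Li [FGIL] recently disproved cohomological rigidity for *toric* manifolds. Each of their pairs lies over a single combinatorial polytope, so it does not bear on the problem above.

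To our knowledge the problem has remained open. We show that rigidity fails in three different ways.

**Theorem 1.** *In each case below there are simple polytopes whose moment-angle manifolds have isomorphic, torsion-free, bigraded integral cohomology rings and the stated properties.*

1. *One of two manifolds is diffeomorphic to a connected sum of products of two spheres. The other is not even stably homotopy equivalent to it.*
2. *For any given $r$, there are $r$ manifolds that are homotopy equivalent after localization at every prime, but pairwise not homotopy equivalent.*
3. *Two manifolds are stably homotopy equivalent, but have different rational homotopy types.*

By (2), adding Steenrod operations to the cohomology rings does not restore rigidity. By (3), the rings do not determine even the rational homotopy type.

The main tool is the next theorem. Write $N^c(Y)$ for a smooth regular neighbourhood of a finite complex $Y$ in $\mathbb R^c$, with $c$ large.

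**Theorem 2.** *For every simplicial complex $K$ with $n\ge2$ vertices there is an explicit simple polytope $P(K)$ whose moment-angle manifold $M(K)$ is diffeomorphic to*
$$\partial N^{d+1}(\mathcal Z_K)\ \#\ (S^{k_1}\times S^{d-k_1})\ \#\cdots\#\ (S^{k_l}\times S^{d-k_l}).$$
*The integers $d,k_1,\dots,k_l$ depend only on the $f$-vector of $K$. If $K$ and $K'$ have the same $f$-vector, then:*

- **(a)** *$M(K)$ and $M(K')$ are diffeomorphic $\iff$ they are homotopy equivalent $\iff\mathcal Z_K\simeq\mathcal Z_{K'}$.*
- **(b)** *They are stably equivalent if and only if $\mathcal Z_K$ and $\mathcal Z_{K'}$ are.*
- **(c)** *If they are rationally equivalent, so are $\mathcal Z_K$ and $\mathcal Z_{K'}$. If some map $\mathcal Z_K\to\mathcal Z_{K'}$ is a $p$-local equivalence, then they are $p$-locally equivalent.*
- **(d)** *If $\mathcal Z_K$ and $\mathcal Z_{K'}$ have isomorphic torsion-free bigraded cohomology rings, so do $M(K)$ and $M(K')$.*

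**Theorem 3.** *Let $X_1,\dots,X_r$ be nonempty finite complexes with the same Euler characteristic. There are simple polytopes $P_i$, integers $s,d$, and a single connected sum $M_0$ of products of two spheres such that*
$$\mathcal Z_{P_i}\cong\partial N^{d+1}(\Sigma^sX_i)\ \#\ M_0\qquad(1\le i\le r).$$
*Moreover, $\mathcal Z_{P_i}$ and $\mathcal Z_{P_j}$ are diffeomorphic $\iff$ they are stably equivalent $\iff X_i$ and $X_j$ are stably equivalent. If the $X_i$ have isomorphic torsion-free homology, the bigraded rings $H^*(\mathcal Z_{P_i})$ are isomorphic.*

Our last theorem is independent of the others. It solves Problem 11.1 of [IK], which the authors call the biggest problem concerning their decomposition theorem. They proved (i)$\Rightarrow$(ii), and the converse for 1-neighbourly $K$.

**Theorem 4.** *The following are equivalent for a simplicial complex $K$.*

- **(i)** *The fat wedge filtration of $\mathbb R\mathcal Z_K=(D^1,S^0)^K$ is trivial.*
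- **(ii)** *$(C\underline X,\underline X)^K\simeq\bigvee_{I\ne\emptyset}|\Sigma K_I|\wedge\widehat X^I$ for all families $\underline X$ of pointed CW complexes, where $\widehat X^I=\bigwedge_{i\in I}X_i$.*
- **(iii)** *$\mathbb R\mathcal Z_K$ is a co-H-space.*

**Method and credits.** Bosio and Meersseman [BM] showed that any complex is a full subcomplex of a polytopal sphere. The difficulty is to control all the *other* full subcomplexes. We embed $K$ in a ball $\widehat K$ for which every new full subcomplex satisfies a homological form of the fillability condition of [IK, §7].

The combinatorics is that of polarized monomial ideals, as in [Mu]. The use of exponential coordinates is borrowed from [BPS]. The idea of identifying a moment-angle manifold as a boundary comes from [GL]. The example in §6 is in the spirit of Katthän's [Ka].

## 2. Background

Simplicial complexes are finite. Every element of the ground set is a vertex, unless we explicitly allow ghost vertices. We write $K_I$ for the full subcomplex on $I$. Coefficients are integral unless stated otherwise. Two spaces are *stably equivalent* if they become homotopy equivalent after the same number of suspensions.

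**2.1. Moment-angle complexes** [BP, Chapters 4 and 8]. Let $K$ have $n$ vertices. Then $\mathcal Z_K$ is a simply connected cell complex of dimension $n+\dim K+1$, and each $\mathcal Z_{K_I}$ is a retract of it. Hochster's formula states that
$$H_k(\mathcal Z_K)=\bigoplus_I\widetilde H_{k-|I|-1}(K_I),$$
and likewise in cohomology. It is natural for inclusions of complexes, with ghost vertices allowed. It is realized by the splitting $\Sigma\mathcal Z_K\simeq\bigvee_{I\neq\emptyset}\Sigma^{|I|+2}|K_I|$ of [BBCG].

A class in the $I$-th summand has *support* $I$. The bigrading is by degree and size of support. The complex $K_I$ is a cone unless $I$ is a union of minimal non-faces.

The ring $H^*(\mathcal Z_K)$ is the cohomology of
$$R(K)=\Lambda[\xi_v]\otimes\mathbb Z[\eta_v]\big/\big(\eta_v^2,\ \xi_v\eta_v,\ \eta_F\ (F\notin K)\big),\qquad\delta\xi_v=\eta_v .$$
Here $\deg\xi_v=1$, $\deg\eta_v=2$, and a set as subscript denotes a product. The part $R_I$ of support $I$ has basis $\xi_\phi\eta_{I\setminus\phi}$, where $\phi\subset I$ and $I\setminus\phi\in K$. A product of classes with supports $I$ and $I'$ is zero if they meet, and has support $I\cup I'$ otherwise. The algebra $R(K)\otimes\mathbb Q$ is a rational model of $\mathcal Z_K$.

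We will use the fact that
$$\chi_K(\tau):=\sum_I\tau^{|I|}\sum_{F\in K_I}(-1)^{|F|}=\sum_{F\in K}(-\tau)^{|F|}(1+\tau)^{n-|F|}$$
depends only on the $f$-vector.

**2.2. Polytopes** [BP, Chapter 6]. Let $P=\{y\in\mathbb R^E_{\ge0}:Ty=c\}$ be nonempty and compact. Call the system *nondegenerate* if, for each $y\in P$, the columns of $T$ with $y_e\ne0$ span the target of $T$. In that case $P$ is simple, and
$$\mathcal Z_P=\{z\in\mathbb C^E:(|z_e|^2)_e\in P\}$$
is a transverse intersection of real quadrics. It is equivariantly homeomorphic to $\mathcal Z_{K_P}$, where
$$K_P=\{F\subset E:\ y|_F=0\text{ for some }y\in P\}$$
is a simplicial sphere.

**2.3. Thickenings** [W, §5]. Let $Y$ be a simply connected finite complex, and let $c\ge\max(6,\,2\dim Y+2)$. Up to diffeomorphism, $N^c(Y)$ is the only compact stably parallelizable $c$-manifold that is homotopy equivalent to $Y$ and has simply connected boundary. In particular, $N^{c+1}(Y)\cong N^c(Y)\times[0,1]$, and $N^c$ turns wedges into boundary connected sums.

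**2.4. Alexander duality.** Let $L$ be a complex on an $n$-element set $V$, with ghost vertices allowed and $V\notin L$. Put $K=L^\vee=\{V\setminus\phi:\phi\notin L\}$. Then $|K|$ is homotopy equivalent to the complement of $|L|$ in $\partial\Delta^V=S^{n-2}$. If $\phi\notin L$, then $K_{V\setminus\phi}$ is a simplex. If $\phi\in L$, then
$$\widetilde H^j(K_{V\setminus\phi})\cong\widetilde H_{n-|\phi|-j-3}(\operatorname{lk}_L\phi).$$

## 3. The polytope $P(K)$

Let $K$ have vertex set $[n]$, with $n\ge2$, and put $t=n+1$. Order $\mathbb N^n$ coordinatewise, with $0\in\mathbb N$, and write $|a|=\sum_va_v$. Consider the finite order ideal
$$\mathcal O=\{a\in\mathbb N^n:\ |a|\le n,\ \operatorname{supp}a\in K\}.$$
The number of $a\in\mathcal O$ with a given value of $|a|$ depends only on the $f$-vector of $K$.

Choose a finite set $Q$ and a surjection $b:Q\to\mathcal O$ such that
$$Q_a:=\{q\in Q:b(q)\ge a\}\quad\text{has exactly }t^{\,n-|a|}\text{ elements for every }a\in\mathcal O.\tag{1}$$
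To do this, choose the fibres $b^{-1}(a)$ by descending induction on $|a|$. The elements $q$ with $b(q)>a$ lie in the sets $Q_{a+e_v}$ with $a+e_v\in\mathcal O$. Their number is therefore at most $nt^{n-|a|-1}<t^{n-|a|}$, so a nonempty fibre over $a$ makes (1) hold. Since $b$ is onto, the sets $Q_a$ are distinct.

Put $G=[n]\times\{0,\dots,n\}$ and $m=|G|+|Q|=n(n+1)+(n+1)^n$. Let $U$ be a further set of $m$ elements.

**Definition.** $P(K)\subset\mathbb R_{\ge0}^{G\sqcup Q\sqcup U}$ is given by
$$\sum_{q\in Q}y_q=1,\qquad\sum_{j=0}^ny_{v,j}=\sum_{q\in Q}t^{-b(q)_v}\,y_q\quad(v\in[n]),\tag{2}$$
$$h(y)+\sum_{u\in U}y_u=n+\tfrac12,\qquad\text{where }h(y)=\sum_{(v,j)\in G}t^jy_{v,j}.\tag{3}$$

For $F\subset G\sqcup Q$, define $a(F)\in\mathbb N^n$ as follows: $a(F)_v$ is the least $j$ with $(v,j)\notin F$, and is $n+1$ if $F$ contains all of $\{v\}\times\{0,\dots,n\}$.

**Lemma 5.** *The system (2)–(3) is nondegenerate. The full subcomplex $\widehat K$ of $K_{P(K)}$ on $G\sqcup Q$ is given by*
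$$F\in\widehat K\iff a(F)\in\mathcal O\ \text{ and }\ Q_{a(F)}\not\subset F.\tag{4}$$

*Proof.* Let $\Gamma\subset\mathbb R_{\ge0}^{G\sqcup Q}$ be the polytope defined by (2). Each of its points has a nonzero coordinate in $Q$ and in each group $\{v\}\times\{0,\dots,n\}$. One column from each of these $n+1$ groups gives an invertible triangular matrix, so (2) is nondegenerate.

The vertices of $\Gamma$ are indexed by pairs $(q,a)\in Q\times\{0,\dots,n\}^n$. The nonzero coordinates of such a vertex are $y_q=1$ and $y_{v,a_v}=t^{-b(q)_v}$. There
$$h=\sum_vt^{\,a_v-b(q)_v}.$$
This is at most $n$ if $a\le b(q)$, and at least $n+1$ otherwise.

Let $y\in P(K)$. If some $y_u\ne0$, the columns indexed by the nonzero coordinates clearly have rank $n+2$. Suppose that all $y_u=0$ and the rank is only $n+1$. Then $h$ is constant on the smallest face of $\Gamma$ containing $y$. So $h=n+\frac12$ at a vertex of $\Gamma$, which is impossible.

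Finally, $F\in\widehat K$ exactly when some point of $\Gamma$ with $h\le n+\frac12$ vanishes on $F$. This point can be taken to be a vertex. So the condition is that $a(F)\le b(q)$ for some $q\notin F$, which is (4). ∎

Identify $[n]$ with $V=[n]\times\{0\}\subset G$. Then (4) gives $\widehat K_V=K$. By (4) and $|U|\ge2$, the complex $K_{P(K)}$ has no ghost vertices. Thus $P(K)$ is a simple polytope with $2m$ facets, and $M(K)$ has dimension
$$d=4m-n-2 .$$
Faces of $\widehat K$ have at most $m-n-1$ vertices, so
$$\dim\mathcal Z_{\widehat K}\le2m-n-1\le(d-2)/2.\tag{5}$$

For $a\in\mathbb N^n$, put $G_{<a}=\{(v,j)\in G:j<a_v\}$, and define $G_{\le a}$ similarly. By (4), the following are minimal non-faces of $\widehat K$:
$$\mu_a=G_{<a}\cup Q_a\quad(a\in\mathcal O),\qquad\qquad\mu_a=G_{<a}\quad(|a|=n+1,\ \operatorname{supp}a\in K).$$
Each has at least $n+1$ elements, by (1).

**Lemma 6.** *Let $I\subset G\sqcup Q$ with $I\not\subset V$. Then $\widetilde H_*(\widehat K_I)$ is free, and is generated by the cycles $\partial\mu_a$ with $\mu_a\subset I$. For all $i$ and $j$, the number*
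$$\sum_{I\not\subset V,\ |I|=i}\operatorname{rank}\widetilde H_j(\widehat K_I)$$
*depends only on the $f$-vector of $K$.*

*Proof.* Grade augmented simplicial chains by *size*, the number of vertices. Deleting a vertex from $F$ does not increase any coordinate of $a(F)$. So we may filter the chain complex of $\widehat K_I$ by $|a(F)|$. By (4), the associated graded complex is
$$\bigoplus_{a\in\mathcal O}\mathcal A_a\otimes\mathcal B_a .$$
Here $\mathcal B_a$ is the augmented chain complex of $\{F\subset I\cap Q:Q_a\not\subset F\}$. The complex $\mathcal A_a$ is spanned by the sets $F$ with
$$G_{<a}\subset F\subset(I\cap G)\setminus\{(v,a_v):v\in[n]\},$$
and its differential deletes only elements outside $G_{<a}$. Thus $\mathcal A_a$ is acyclic unless
$$G_{<a}\subset I\cap G\subset G_{\le a}.\tag{6}$$
When (6) holds, $\mathcal A_a$ is a single copy of $\mathbb Z$ in size $|a|$.

*Case 1: $I$ meets $Q$.* The complex defining $\mathcal B_a$ is a cone unless $I\cap Q=Q_a$, in which case it is $\partial Q_a$. This happens for at most one $a$. Hence $\widehat K_I$ is acyclic unless
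$$\mu_a\subset I\subset\mu_a\cup\{(v,a_v):v\in[n]\}$$
for some $a\in\mathcal O$. In that case its homology is $\mathbb Z$. It is generated by $\partial\mu_a$, whose leading term is $\pm G_{<a}\otimes\partial Q_a$.

So each $a\in\mathcal O$ contributes $\binom nk$ classes with $|I|=|\mu_a|+k$, all of size $|\mu_a|-1$. By (1), $|\mu_a|=|a|+t^{n-|a|}$ depends only on $|a|$. The total contribution therefore depends only on the $f$-vector.

*Case 2: $I\subset G$.* Now $\mathcal B_a=\mathbb Z$. Since $|a|\le n$ on $\mathcal O$, the homology of $\widehat K_I$ with any coefficients vanishes in sizes greater than $n$.

The complex $C=\{F\subset I:F\cap V\in K\}$ contains $\widehat K_I$, and it is a cone because $I\not\subset V$. A face $F\in C$ lies outside $\widehat K_I$ exactly when $|a(F)|>n$. Such a face has size at least $n+1$. If its size is exactly $n+1$, it is one of the sets $\mu_a$.

The exact sequence of $(C,\widehat K_I)$ now shows that the homology of $\widehat K_I$ is concentrated in size $n$ and is generated by the cycles $\partial\mu_a$. It is free, since torsion would give mod $p$ homology in size $n+1$.

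The ranks are therefore given by Euler characteristics. Using (6),
$$(-1)^n\sum_{I\subset G,\ I\not\subset V}\operatorname{rank}\widetilde H_*(\widehat K_I)\,\tau^{|I|}=(1+\tau)^n\sum_{a\in\mathcal O}(-\tau)^{|a|}-\chi_K(\tau).$$
The right side depends only on the $f$-vector. ∎

**Proposition 7.** *There is a homotopy equivalence*
$$Y(K):=\mathcal Z_K\vee S^{k_1}\vee\dots\vee S^{k_l}\longrightarrow\mathcal Z_{\widehat K}$$
*that extends the inclusion of $\mathcal Z_K$. The spheres represent bihomogeneous classes, whose list of bidegrees depends only on the $f$-vector of $K$. Each $k_j$ exceeds $2n$.*

*Proof.* Let $\mu\subset I$ be a minimal non-face of $\widehat K$. Regard $\partial\mu$ as a complex on $I$ with ghost vertices. Its moment-angle complex is
$$S^{2|\mu|-1}\times T^{I\setminus\mu}\subset\mathcal Z_{\widehat K}.$$
By naturality of Hochster's formula, its fundamental class maps to $\pm[\partial\mu]\in\widetilde H_*(\widehat K_I)$.

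The torus $\{*\}\times T^{I\setminus\mu}$ is null-homotopic in $\mathcal Z_{\widehat K}$. Indeed, its coordinates can be contracted one at a time, since $\widehat K$ has no ghost vertices. So the inclusion factors up to homotopy through $S^{2|\mu|-1}\wedge(T^{I\setminus\mu})_+$, which is a wedge of spheres. Hence $[\partial\mu]$ is a spherical class of $\mathcal Z_{\widehat K}$, of degree $|I|+|\mu|-1\ge2|\mu|-1$.

By Lemma 6, every summand of $H_*(\mathcal Z_{\widehat K})$ with support $I\not\subset V$ is free, consists of spherical classes, and lies in degrees at least $2n+1$. Represent a homogeneous basis of each by maps from spheres. The remaining summands form $H_*(\mathcal Z_K)$. We obtain a homology isomorphism between simply connected complexes, hence a homotopy equivalence. The claim about bidegrees is the last part of Lemma 6. ∎

## 4. Proof of Theorem 2

**The diffeomorphism type.** Let $\Gamma$ be as in Lemma 5. For $z\in\mathcal Z_\Gamma$, write $\tilde h(z)=h((|z_e|^2)_e)$. Put
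$$N=\{(z,w)\in\mathcal Z_\Gamma\times\mathbb C^U:\ \tilde h(z)+\|w\|^2\le n+\tfrac12\}.$$
By nondegeneracy, $N$ is a compact smooth $(d+1)$-manifold. Its boundary is $M(K)$, which is simply connected. Since $\mathcal Z_\Gamma$ has trivial normal bundle in $\mathbb C^{G\sqcup Q}$, the manifold $N$ is stably parallelizable.

We claim that $N\simeq\mathcal Z_{\widehat K}$. Shrinking $w$ retracts $N$ onto $N_0=\{z\in\mathcal Z_\Gamma:\tilde h(z)\le n+\frac12\}$. The orbit space
$$M(K)/T^U=\Big\{(z,(y_u)):\ y_u\ge0,\ \tilde h(z)+\sum_uy_u=n+\tfrac12\Big\}$$
also deformation retracts onto a copy of $N_0$, namely the locus where all $y_u$ are equal.

On the other hand, by 2.2 this orbit space is the polyhedral product over $K_{P(K)}$ with the pair $([0,1],\{1\})$ in the coordinates $U$ and $(D^2,S^1)$ elsewhere. Pushing the $U$-coordinates to $1$ deformation retracts it onto $\mathcal Z_{\widehat K}$. This proves the claim.

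By Proposition 7, (5) and 2.3,
$$M(K)\cong\partial N^{d+1}(Y(K)).\tag{7}$$
This is the asserted connected sum.

**The cohomology.** Suppose $I$ contains $u\in U$ but not $u'\in U$. Then $(K_{P(K)})_I$ is a cone with apex $u$, because in (3) the value of $y_u$ can be transferred to $y_{u'}$. Therefore
$$H^*(M(K))=A\oplus B,$$
where $A=H^*(\mathcal Z_{\widehat K})$ is spanned by the classes with support disjoint from $U$, and $B$ by those whose support contains $U$. The ideal $B$ satisfies $B^2=0$ and contains the top class. It lies in degrees greater than $m>2n$. The same decomposition holds in homology.

Together with Proposition 7, this shows that the inclusion $\mathcal Z_K\to M(K)$ and the retraction $M(K)\to\mathcal Z_K$ are isomorphisms on $H_k$ for $k\le2n$.

**Proof of (a), (b) and (c).** Both $\mathcal Z_K$ and $\mathcal Z_{K'}$ have dimension at most $2n$. So if $M(K)\simeq M(K')$, the composite
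$$\mathcal Z_K\to M(K)\simeq M(K')\to\mathcal Z_{K'}$$
is a homology isomorphism, hence an equivalence. The same argument works stably and rationally.

Conversely, if $\mathcal Z_K\simeq\mathcal Z_{K'}$, then $Y(K)\simeq Y(K')$, and (7) gives a diffeomorphism. This proves (a).

By (5) and 2.3, $M(K)$ is the double of $N^d(Y(K))$. It retracts onto one half, and the quotient by that half is $N^d(Y(K))/\partial N^d(Y(K))$. By Atiyah duality, this quotient is stably the $d$-fold suspension of the Spanier–Whitehead dual of $Y(K)_+$. So the stable type of $Y(K)$ determines that of $M(K)$. This completes (b).

A map $\mathcal Z_K\to\mathcal Z_{K'}$ that is a $p$-local equivalence extends to such a map $Y(K)\to Y(K')$. By general position, realize it as an embedding of a polyhedral model of $Y(K)$ in the interior of $N'=N^{d+1}(Y(K'))$. Let $N''$ be a smooth regular neighbourhood of the image. By 2.3, $N''\cong N^{d+1}(Y(K))$.

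The region $C=N'\setminus\operatorname{int}N''$ is a cobordism from $M(K)$ to $M(K')$, and it is simply connected by general position. Excision gives $H_*(C,M(K);\mathbb Z_{(p)})=0$. Lefschetz duality gives the same at the other end. So both ends are $p$-locally equivalent to $C$. This completes (c).

**Proof of (d).** Suppose $H^*(\mathcal Z_K)$ is torsion-free. By Proposition 7, $A$ is torsion-free. As a bigraded ring, it is determined by $H^*(\mathcal Z_K)$ and the $f$-vector. Alexander duality in the sphere $K_{P(K)}$ shows that $B$ is torsion-free as well.

The Poincaré pairing is perfect, and it vanishes on $A\times A$ and on $B\times B$. It therefore identifies $B$ with $\operatorname{Hom}(A,\mathbb Z)$ as a bigraded $A$-module, up to a shift by the bidegree of the top class. That bidegree depends only on $n$. Since $B^2=0$, the bigraded ring $A\oplus B$ is determined by $A$ and $n$. ∎

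## 5. Realizing stable homotopy types

**Proposition 8.** *Let $X_1,\dots,X_r$ be as in Theorem 3. There are complexes $K_1,\dots,K_r$ with the same $f$-vector, an arbitrarily large integer $s$, and a wedge $W$ of spheres of dimensions less than $s$, such that*
$$\mathcal Z_{K_i}\simeq\Sigma^sX_i\vee W .$$
*The cohomology with full support is $\widetilde H^*(\Sigma^sX_i)$. The remaining cohomology is free, with bigraded ranks independent of $i$.*

*Proof.* Embed polyhedral models of all the $X_i$ as proper subpolyhedra of a sphere $S^e$, with $e\geq1$. Let $L_i$ be a PL triangulation of the closed complement of a regular neighbourhood of $X_i$. It is a manifold with boundary, so it has the following property.

> $(*)$ The complex is pure of dimension $e$. The link of each nonempty face $\phi$ has free reduced homology, concentrated in degree $e-|\phi|$.

We first make the $f$-vectors equal. The $f$-vector of $L$ is equivalent to the polynomial
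$$h_L(\tau)=\sum_{\phi\in L}\tau^{|\phi|}(1-\tau)^{e+1-|\phi|}.$$
Its constant term is $1$, and its coefficient of $\tau^{e+1}$ is $(-1)^e\widetilde\chi(L)$. By Alexander duality, these two coefficients agree for all the $L_i$.

For $1\le j\le e$, the ball $\partial\Delta^j*\Delta^{e-j}$ has polynomial $1+\tau+\dots+\tau^j$. Gluing a copy of it to $L_i$ along one facet preserves the homotopy type and adds $\tau+\dots+\tau^j$ to $h_{L_i}$. It also preserves $(*)$: the link of a nonempty proper face of the common facet is the union of the two old links along a nonempty simplex.

The polynomials $\tau+\dots+\tau^j$ form a basis of the lattice spanned by $\tau,\dots,\tau^e$. So finitely many gluings on each $L_i$ make all the $f$-vectors equal.

Now add the same large number of ghost vertices to each $L_i$, obtaining a ground set $V$ of size $n$. Put $K_i=L_i^\vee$ and $s=2n-e-1$. The $K_i$ have no ghost vertices and have the same $f$-vector. By 2.4, only the sets $I=V\setminus\phi$ with $\phi\in L_i$ contribute to the stable splitting of $\mathcal Z_{K_i}$.

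- For $\phi=\emptyset$, note that $X_i$ and $K_i$ are Spanier–Whitehead duals of $L_i$, in $S^e$ and $S^{n-2}$ respectively. So $\Sigma^{n+1}|K_i|$ is stably equivalent to $\Sigma^sX_i$.
- For $\phi\ne\emptyset$, property $(*)$ and 2.4 show that the reduced cohomology of $(K_i)_I$ is free and concentrated in degree $n-e-3$. The summand is therefore a wedge of spheres of dimension $s-1-|\phi|$. For each value of $|I|$, the total number of these spheres is, up to sign, a coefficient of $\chi_{K_i}$. It is thus independent of $i$.

Hence $\mathcal Z_{K_i}$ is stably equivalent to $\Sigma^sX_i\vee W$. Both spaces are simply connected, with reduced homology in degrees between $s-e-2$ and $s+e$. For large $n$, they are homotopy equivalent by the Freudenthal theorem. ∎

**Proof of Theorem 3.** Take $P_i=P(K_i)$. Theorem 2 and 2.3 give the connected sum formula.

If $X_i$ and $X_j$ are stably equivalent, then $\Sigma^sX_i\simeq\Sigma^sX_j$ because $s$ is large. So the manifolds are diffeomorphic. Conversely, a stable equivalence of the manifolds gives one between $\Sigma^sX_i\vee W$ and $\Sigma^sX_j\vee W$, by Theorem 2(b). Since $\dim W<s$, its component $\Sigma^sX_i\to\Sigma^sX_j$ is a homology isomorphism.

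Finally, $\mathcal Z_{K_i}$ is homotopy equivalent to a suspension, so its reduced cohomology has zero multiplication. The last assertion follows from Proposition 8 and Theorem 2(d). ∎

**Proof of Theorem 1(1).** Apply Theorem 3 to $S^2\vee S^4$ and $\mathbb CP^2$, which are stably distinguished by $Sq^2$. ∎

**Proof of Theorem 1(2).** We use the classical two-cell complexes in one Mislin genus. Choose a prime $p>2r$ and an element $\alpha\in\pi_{2p}(S^3)$ of order $p$; it is detected by $\mathcal P^1$. Apply Theorem 3 to
$$X_i=S^3\cup_{i\alpha}e^{2p+1},\qquad1\le i\le r.$$

With respect to the reductions of integral generators, $\mathcal P^1$ acts in $X_i$ as multiplication by $\pm ic$, for a fixed unit $c\in\mathbb F_p$. Since $i\not\equiv\pm j\pmod p$ for $i\ne j$, the $X_i$ are pairwise stably inequivalent.

Given any prime $\ell$, choose $i'\equiv i\pmod p$ with $\ell\nmid i'$. As $i\alpha=i'\alpha$, there is a map $X_i\to X_1$ of degree $1$ on $S^3$ and degree $i'$ on the top cell. It is an $\ell$-local equivalence. By Proposition 8 and Theorem 2(c), the manifolds are $\ell$-locally equivalent. ∎

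## 6. Different rational homotopy types

By Theorem 2(b)–(d), the next proposition implies Theorem 1(3).

**Proposition 9.** *There are complexes $K_1,K_2$ on $27$ vertices, with the same $f$-vector, such that $\mathcal Z_{K_1}$ and $\mathcal Z_{K_2}$ have isomorphic torsion-free bigraded cohomology rings and are stably equivalent, but are not rationally equivalent.*

*Proof.* **Construction.** Let $V=V_1\sqcup V_2\sqcup V_3$, with *blocks* of sizes $8$, $9$ and $10$. Choose distinct elements $p_1,\dots,p_{22}$ such that $p_j\in V_c$ when $j\equiv c\pmod3$.

Identify the cells of $D=\Delta^{V_1}\times\Delta^{V_2}\times\Delta^{V_3}$ with the subsets of $V$ that meet every block. The sets
$$\rho_j=\{p_j,p_{j+1},p_{j+2},p_{j+3}\}\qquad(1\le j\le19)$$
are the consecutive edges of a path in $D$. The closed cells
$$\sigma=\{p_1,p_2\}\cup V_3,\qquad\sigma'=\{p_{11},p_{12}\}\cup V_1$$
are disjoint simplices of $D$. The first meets the path in its initial vertex, and the second meets it in the edge $\rho_{10}$. So the union $\Pi$ of the path with $\sigma$ and $\sigma'$ consists of two simplices, an arc joining them, and a further arc attached to $\sigma'$.

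Obtain $\Pi_1$ from $\Pi$ by deleting the open edge $\rho_4$, and $\Pi_2$ by deleting the open edge $\rho_{16}$. Each has two contractible components. The cells $\sigma$ and $\sigma'$ lie in different components of $\Pi_1$, but in the same component of $\Pi_2$.

Let $L_i$ be the simplicial complex on $V$ consisting of the sets that miss some block, together with the cells of $\Pi_i$. Put $K_i=L_i^\vee$. The two $f$-vectors agree. The minimal non-faces of $K_i$ are:

- the three blocks;
- the sets $V\setminus\sigma$ and $V\setminus\sigma'$;
- the sets $V\setminus\rho_j$, for $j\ne10$ and $\rho_j\in\Pi_i$.

**Additive structure.** For $J\subset V$, send the basis element $\xi_\phi\eta_{V\setminus(J\cup\phi)}$ of $R_{V\setminus J}(K_i)$ to the cell $\phi\cup J$. Up to signs and regrading, this identifies $R_{V\setminus J}(K_i)$ with the quotient of the cellular chain complex $C_*(D,\Pi_i)$ by the cells that do not contain $J$.

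For supports that are nonempty unions of blocks, this gives the following table.

| Support | Chain complex of | Cohomology |
|---|---|---|
| $V_c$ | $\Delta^{V_c}$ | $\mathbb Zx_c$ |
| $V_1\cup V_3$ | $\Delta^{V_1}\times\Delta^{V_3}$ | $\mathbb Zx_1x_3$ |
| $V_1\cup V_2$ or $V_2\cup V_3$ | a product of simplices, relative to a vertex | $0$ |
| $V$ | $(D,\Pi_i)$ | $H_1(D,\Pi_i)\cong\mathbb Z$ |

If $J$ is not a union of blocks, the cells of $D$ containing $J$ span an acyclic quotient of $C_*(D)$. Hence $H(R_{V\setminus J})$ is, up to regrading, $H_*(\Pi_i,\Pi_i^J)$, where $\Pi_i^J$ is the subcomplex of cells not containing $J$.

This group is free. If $J$ contains a block, at most one cell of $\Pi_i$ contains $J$. Otherwise $\Pi_i^J$ meets each of $\sigma$ and $\sigma'$ in an empty or contractible set. Then all components of $\Pi_i$ and $\Pi_i^J$ are contractible, so the relative homology is free.

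Call the support $I=V\setminus J$ *exceptional* if $J\subset\rho_4$ or $J\subset\rho_{16}$. For all other $I$ we have $(K_1)_I=(K_2)_I$.

Let $\emptyset\ne J\subset\rho$, where $\rho$ is $\rho_4$ or $\rho_{16}$. The cells of $\sigma\cup\sigma'$ that contain $J$ span an acyclic complex. The other cells of $\Pi$ that contain $J$ form an open interval of the path, which includes $\rho$. So $H_*(\Pi_i,\Pi_i^J)$ is $\mathbb Z$ in degree $1$ if $\rho\in\Pi_i$, and is zero otherwise. The corresponding bidegree depends only on $|J|$.

Thus the exceptional parts of the two cohomology rings are isomorphic as bigraded groups. The exceptional summands in the stable splitting are spheres or contractible, and their dimensions match. Hence $\Sigma\mathcal Z_{K_1}\simeq\Sigma\mathcal Z_{K_2}$.

**Products.** A class with exceptional support $V\setminus J$ annihilates all classes of positive degree, because $J$ is a face of $K_i$.

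Next suppose that an exceptional support is $I'\sqcup I''$, where $I'$ and $I''$ are nonempty unions of minimal non-faces. A minimal non-face that meets a block contains all but at most two of its elements. So no block meets both $I'$ and $I''$, and one of them, say $I'$, is a single block.

Then $I''$ lies in the other two blocks and meets both. It therefore contains all their elements, except possibly $p_1,p_2,p_{11},p_{12}$. None of these four lies in $\rho_4\cup\rho_{16}$, so $J=\emptyset$. By the table, the product is a multiple of $x_1x_2x_3=0$.

So exceptional classes occur neither as factors nor as values of nonzero products of positive-degree classes. All other products are computed in common full subcomplexes. The two bigraded rings are therefore isomorphic.

**A Massey product.** Represent $x_1,x_2,x_3$ by
$$c_1=\xi_{p_1}\eta_{V_1\setminus p_1},\qquad c_2=\xi_{p_2}\eta_{V_2\setminus p_2},\qquad c_3=\xi_{p_{12}}\eta_{V_3\setminus p_{12}}.$$
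Then $c_1c_2=0$. With $\phi=\{p_2,p_{11},p_{12}\}$, we also have $c_2c_3=\pm\delta(\xi_\phi\eta_{(V_2\cup V_3)\setminus\phi})$. So $\langle x_1,x_2,x_3\rangle$ contains, up to sign, the class in $H_1(D,\Pi_i)$ of the edge $\{p_1,p_2,p_{11},p_{12}\}$.

This edge joins $\sigma$ to $\sigma'$. Its class is nonzero for $i=1$ and zero for $i=2$. The indeterminacy consists of sums of products, and these have no component with support $V$. Hence $\langle x_1,x_2,x_3\rangle$ contains zero for $K_2$, but not for $K_1$, even over $\mathbb Q$.

The classes $x_1,x_2,x_3$ have degrees $15,17,19$. Every other nonempty support carrying cohomology has at least $15$ elements. All minimal non-faces have at least $8$ elements, so such a support contributes only in degrees at least $15+7=22$. A rational equivalence would therefore preserve each $x_c$ up to a nonzero scalar. This contradicts the Massey product computation. ∎

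## 7. The converse of the Iriye–Kishimoto theorem

The next lemma proves Conjecture 11.4 of [IK], without its hypothesis on fundamental groups.

**Lemma 10.** *Let $Y$ be the wedge of finitely many circles and a simply connected finite complex $Y_0$. Let $f:Y\to Y'$ be a homology isomorphism to a finite complex. If $g:X\to Y$ is a map from a finite complex and $fg$ is null-homotopic, then so is $g$.*

*Proof.* We may assume that $X$ is connected. Put $\pi=\pi_1Y$. By Stallings' theorem [S], $f$ induces isomorphisms on the quotients of the fundamental groups by the terms of their lower central series. So every homomorphism from $\pi$ to a finite $p$-group factors through $\pi_1Y'$.

The free group $\pi$ is residually a finite $p$-group for every prime $p$. In particular, $f$ is injective on $\pi_1$, so $g$ lifts to the universal cover of $Y$.

This cover is a tree with a copy of $Y_0$ attached at each vertex. Collapsing the tree is a homotopy equivalence. By compactness, the lift of $g$ then becomes a map
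$$g':X\to Y_F:=\bigvee_FY_0$$
for some finite $F\subset\pi$. It suffices to show that $g'$ is null-homotopic.

Fix a prime $p$, and choose a finite $p$-group quotient $\Phi$ of $\pi$ into which $F$ injects. Let $f_\Phi:Y_\Phi\to Y'_\Phi$ be the induced map of $\Phi$-covers. The module $\mathbb F_p[\Phi]$ has a finite filtration with trivial quotients, so $f_\Phi$ is a mod $p$ homology isomorphism. As the covers are finite complexes, it is a $\mathbb Z_{(p)}$-homology isomorphism.

Consider the collapse $Y_\Phi\to Y_F$, followed by the localization $Y_F\to(Y_F)_{(p)}$. By obstruction theory, this composite factors up to homotopy through $f_\Phi$. The lift of $g$ to $Y_\Phi$ becomes null-homotopic in $Y'_\Phi$, because the null-homotopy of $fg$ lifts. So $g'$ becomes null-homotopic in $(Y_F)_{(p)}$.

This holds for every $p$. A map from a finite complex to a simply connected finite complex that is null-homotopic at every prime is null-homotopic [BK, V.6.3]. ∎

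**Proof of Theorem 4.** The implication (i)$\Rightarrow$(ii) is [IK, Theorem 1.2]. Taking all $X_i=S^0$ gives (ii)$\Rightarrow$(iii).

Assume (iii), and let $K$ have vertex set $[n]$. By [IK, Theorem 3.1], the $i$-th stage $\mathbb R\mathcal Z_K^i$ of the fat wedge filtration is obtained from the previous stage by attaching cones along maps
$$\varphi_{K_I}:|K_I|\to\mathbb R\mathcal Z_{K_I}^{i-1},\qquad|I|=i.$$
Triviality of the filtration means that all these maps are null-homotopic.

Each $\mathbb R\mathcal Z_{K_I}$ is a retract of $\mathbb R\mathcal Z_K$, hence a co-H-space. By induction on $n$, we may assume that $\varphi_{K_I}$ is null-homotopic for all $I\subsetneq[n]$. Then $Y=\mathbb R\mathcal Z_K^{n-1}$ is homotopy equivalent to
$$Y'=\bigvee_{\emptyset\ne I\subsetneq[n]}\Sigma|K_I| ,$$
and hence to a wedge of circles and a simply connected finite complex.

Let $\pi_I:\mathbb R\mathcal Z_K\to\mathbb R\mathcal Z_{K_I}\to\Sigma|K_I|$ be the projection followed by the collapse of $\mathbb R\mathcal Z_{K_I}^{|I|-1}$. Use the comultiplication to add these maps, for $\emptyset\neq I\subsetneq[n]$, into a map $f:\mathbb R\mathcal Z_K\to Y'$.

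On $\mathbb R\mathcal Z_K^i$, the maps $\pi_I$ with $|I|>i$ are constant. Those with $|I|=i$ are the projections onto the wedge summands of $\mathbb R\mathcal Z_K^i/\mathbb R\mathcal Z_K^{i-1}$. Induction on $i$ therefore shows that $f|_Y$ is a homology isomorphism.

The map $\varphi_K:|K|\to Y$ becomes null-homotopic in $\mathbb R\mathcal Z_K$, so $f|_Y\circ\varphi_K$ is null-homotopic. By Lemma 10, $\varphi_K$ is null-homotopic. This proves (i). ∎

## 8. Concluding remarks

Every moment-angle manifold $\mathcal Z_P$ is the real moment-angle manifold of the doubled polytope. So Theorem 1 also disproves integral cohomological rigidity for real moment-angle manifolds.

Our polytopes have very large dimension and are not flag. We do not settle the rigidity problem for 3-polytopes or for flag polytopes. Nor do we decide whether homotopy equivalent moment-angle manifolds are always diffeomorphic; Theorem 2(a) shows this within each family constructed here.
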